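\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,booktabs,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qst}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{notation*}{Notation}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bF}{\mathbb F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\oZ}{\overline Z}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\PT}{PT}

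\title{Reid's fantasy for rationally connected threefolds via conifold transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given any threefold $X$ fibered in conics over a surface $S$, we construct a smooth projective threefold with two projective conifold transitions, one to a birational model of $X$ and one to a birational model of $S\times\bP^1$. As an application, we connect rationally connected threefolds to $\bP^3$ by birational maps and deformations with terminal singularities. The only possible exceptions are those whose Mori models are all non-Gorenstein Fano threefolds or non-Gorenstein del Pezzo fibrations of degree one.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A conifold transition contracts finitely many rational curves on a smooth threefold $Y$ to nodes and smooths the result to a threefold $Z$. We write $Z\nearrow Y$. Although the topology changes, curve counts behave well. Lin and Wang \cite{LW} proved that the Gromov--Witten/Pandharipande--Thomas (GW/PT) correspondence passes from $Y$ to $Z$ for stationary descendents. Starting from the toric case \cite{PP}, they reached $44$ families of Fano threefolds, and they proposed to reach the others by longer chains of transitions \cite[Rmk.~4.6]{LW}.

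Behind this proposal is a geometric question: which threefolds can be connected by transitions? For Calabi--Yau threefolds, the hope that all can be connected is known as Reid's fantasy \cite{Reid87}. We study its analogue for rationally connected threefolds, a class that contains both the toric and the Fano ones.

Let $\sim$ be the equivalence relation on projective threefolds generated by birational maps, smooth projective deformations and projective conifold transitions. Let $\approx$ be the coarser relation generated by birational maps and projective deformations whose fibers all have terminal singularities.

\begin{qst}\label{qst:main}
Let $X$ be a rationally connected threefold. Is $X\approx\bP^3$? Is $X\sim\bP^3$?
\end{qst}

The closest earlier results known to us concern bounded families:
\begin{enumerate}[(i)]
\item Galkin \cite{Gal} listed the smooth Fano threefolds that have a conifold transition to a toric weak Fano threefold;
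\item Namikawa \cite{Nam} proved that terminal Gorenstein Fano threefolds are smoothable.
\end{enumerate}
Catanese \cite{Cat} asked for a classification of varieties under a much coarser relation, which also allows canonical singularities and quasi-\'etale covers.

Conic bundles and del Pezzo fibrations form unbounded families. A conic bundle with large discriminant is birationally rigid \cite{Sar}, and a conic bundle can have nontrivial Brauer group \cite{AM}. Our main result is that two conifold transitions nevertheless trivialize every conic bundle.

\begin{thm}[Theorem \ref{thm:main}]\label{thm:A}
Let $X$ be a conic bundle over a surface $S$. There are projective conifold transitions $Z\nearrow Y$ and $Z\nearrow Y'$ from one smooth projective threefold $Z$, such that $Y$ is birational to $X$ and $Y'$ is birational to $S\times\bP^1$.
\end{thm}

There is no hypothesis on the surface or on the discriminant. In the other direction, if $S$ is not uniruled, the deformation type of its minimal model is an invariant even of $\approx$ (Theorem \ref{thm:base}).

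The idea is simple. The conic $u^2-\alpha v^2=\beta w^2$ is unchanged when $\beta$ is multiplied by a norm from $\bC(S)(\sqrt\alpha)$. Multiplying by a general norm of high degree puts $\beta$ in a very ample linear system that also contains general norms. Proposition \ref{prop:key} shows that both special members define nodal threefolds with projective small resolutions.

Combining Theorem \ref{thm:A} with a study of del Pezzo fibrations, we obtain the following.

\begin{thm}[Proposition \ref{prop:fano} \& Theorem \ref{thm:rc}]\label{thm:B}
Let $X$ be a rationally connected threefold.
\begin{enumerate}[(a)]
\item If $X$ is birational to a conic bundle or to a smooth Fano threefold, then $X\sim\bP^3$.
\item If $X$ is birational to a del Pezzo fibration of degree at least $2$, or to any Gorenstein Mori fiber space, then $X\approx\bP^3$.
\end{enumerate}
\end{thm}

This does not settle Question \ref{qst:main}. The cases left open are non-Gorenstein Fano threefolds and non-Gorenstein del Pezzo fibrations of degree one, and in (b) we obtain only $\approx$. Our chains also use transitions in both directions, so they do not by themselves give new cases of the GW/PT correspondence; for progress on it by other methods, see \cite{Par,MR}. They do relate the stable pair invariants of every conic bundle to those of a ruled threefold (Corollary \ref{cor:pt}).

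Several ingredients are due to others. The invariance of a conic under norms is classical. Degenerations of conic bundles to nodal ones with reducible discriminant were used by Hassett, Kresch and Tschinkel \cite{HKT} to disprove stable rationality. We rely on Corti's models of del Pezzo fibrations \cite{Cor}. Fiberwise birational maps that trade a smooth fiber for a Du Val fiber appear in \cite{Park,Gri}; we use many of them at once to gain positivity. The degenerations of Fano threefolds in \S\ref{subsec:fano} are standard, and are of the kind used in \cite{GH} and \cite[Prop.~4.3]{LW}.

Section \ref{sec:prelim} collects facts on terminal degenerations and del Pezzo fibrations. Section \ref{sec:main} treats conic bundles, and Section \ref{sec:app} contains the applications.

\begin{notation*}
We work over $\bC$. A \emph{conic bundle} over a surface $S$ is a projective threefold with a dominant rational map to $S$ whose generic fiber is birational to a smooth conic. A \emph{del Pezzo fibration} of degree $d$ is a projective threefold over $\bP^1$ whose generic fiber is a smooth del Pezzo surface of degree $d$. Mori fiber spaces are $\bQ$-factorial and terminal.
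\end{notation*}

\section{Terminal degenerations and del Pezzo fibrations}\label{sec:prelim}

\subsection{Conifold transitions and terminal degenerations}

\begin{defn}
Let $\mathfrak Z\to\Delta$ be a flat projective morphism from a smooth fourfold to a disk, smooth outside $0$, whose central fiber $\oZ$ has only nodes. Let $Z$ be another fiber and $Y\to\oZ$ a projective small resolution. These data form a \emph{projective conifold transition} $Z\nearrow Y$.
\end{defn}

In the definition of $\approx$, a deformation is a flat projective morphism to a connected variety. We use the following facts.
\begin{enumerate}
\item[(T1)] A Gorenstein threefold singularity is terminal if and only if it is isolated and has a Du Val hyperplane section \cite{YPG}. In particular, an isolated hypersurface singularity whose quadratic part has rank at least $2$ is terminal. A threefold flat over a smooth curve is terminal along a Du Val fiber if the nearby fibers are smooth.
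\item[(T2)] Having terminal singularities is an open condition in flat projective families. The total space of a family of terminal varieties over a smooth curve is terminal \cite[VI.5.3]{Nak}.
\end{enumerate}
By (T2), two terminal members of an irreducible family, such as a linear system, are equivalent under $\approx$. Applying this to a component of a Hilbert scheme shows that $\sim$ implies $\approx$.

\begin{lemma}\label{lem:small}
Let $\oZ$ be a projective threefold with only nodes, and $F$ a Weil divisor that is Cartier at none of them. Then $\oZ$ has a projective small resolution.
\end{lemma}

\begin{proof}
The analytic class group of a node is $\bZ$, and the planes of the two rulings have classes $\pm1$. So near each node $F$ is equivalent to a positive multiple of a plane, and $\Proj\bigoplus_{n\geqslant0}\cO(nF)$ is one of the two small resolutions there.
\end{proof}

Note that a smooth surface passing through a node is not Cartier at that node.

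\begin{lemma}\label{lem:surface}
Let $\xi,\eta$ be sections of line bundles on a smooth fourfold that cut out a surface $\Pi$ transversally. Let $X=\{\xi A+\eta B=0\}$, and suppose that $X\setminus\Pi$ is smooth. If $B|_\Pi$ defines a smooth curve on which $A$ has finitely many zeros, then $X$ is terminal. If these zeros are simple, then $X$ has only nodes, and $\Pi$ is Cartier at none of them.
\end{lemma}

\begin{proof}
Along $\Pi$ the differential of the equation is $A\,d\xi+B\,d\eta$, so the singular locus is the finite set $\xi=\eta=A=B=0$. At such a point $\xi,\eta,B$ are part of a coordinate system. On $\xi=0$ the equation is $\eta B$, which has rank $2$, so (T1) applies. At a simple zero, $\xi,\eta,A,B$ are coordinates.
\end{proof}

\subsection{Models of del Pezzo fibrations}\label{subsec:models}

Del Pezzo surfaces of degrees $3$, $2$, $1$ are respectively cubics in $\bP^3$, quartics in $\bP(1,1,1,2)$ and sextics in $\bP(1,1,2,3)$. Fix one of these weight systems and integers $a_0,\dots,a_3,e$. Let $\bF\to\bP^1$ be the weighted projective bundle whose $i$-th coordinate $x_i$ spans $\cO(a_i)$. For a monomial $x^I$ of the relevant weight $3$, $4$ or $6$, put
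\[
\delta(x^I)=e+\sum_i I_ia_i .
\]
We denote by $\Lambda$ the linear system on $\bF$ of all $\sum c_Ix^I$ with $c_I\in H^0(\bP^1,\cO(\delta(x^I)))$. Its members are Cartier divisors.

\begin{thm}[{\cite[Thms.~1.10 and 1.15]{Cor}, see also \cite{AFK}}]\label{thm:corti}
A smooth del Pezzo surface of degree $3$ (resp.\ $2$) over $\bC(t)$ is the generic fiber of a terminal threefold $X\to\bP^1$ which, over each local ring of $\bP^1$, is a cubic in $\bP^3$ (resp.\ a quartic in $\bP(1,1,1,2)$).
\end{thm}

The local coordinates of such a model are generators of the anticanonical ring of the generic fiber. Those of weight one span a vector bundle $\cE=\bigoplus\cO(a_i)$ on $\bP^1$, and the local equations span a line bundle $\cO(-e)$. In degree $3$, this makes $X$ a member of a system $\Lambda$. In degree $2$, with coordinates $x_0,x_1,x_2,y$, the forms of weight two span a bundle $\cG$ that fits into
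\begin{equation}\label{eq:ext}
0\to\Sym^2\cE\to\cG\to\cO(a_3)\to0 .
\end{equation}
If this sequence splits, then $X$ is again a member of a system $\Lambda$.

Finally, let $X\to\bP^1$ be a Gorenstein Mori fiber space of degree $1$. Its fibers have anticanonical degree one, so they are integral. They are sextics that avoid the singular points of $\bP(1,1,2,3)$; see \cite{Reid94,Gri}. Completing the square and the cube gives a global equation
\begin{equation}\label{eq:weier}
y^2=x^3+f(u,v)\,x+g(u,v),\qquad f\in H^0(\Sym^4\cE),\quad g\in H^0(\Sym^6\cE),
\end{equation}
for a bundle $\cE$ of rank two on $\bP^1$.

\section{Main Theorem}\label{sec:main}

\begin{thm}\label{thm:main}
Let $X$ be a conic bundle over $S$. After replacing $S$ by a smooth projective birational model, there are a $\bP^2$-bundle $W\to S$ and linearly equivalent divisors $Z,\oZ,\oZ'\subset W$ such that:
\begin{enumerate}[(a)]
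\item $Z$ is smooth, $\oZ$ is birational to $X$, and $\oZ'$ is birational to $S\times\bP^1$;
\item $\oZ$ and $\oZ'$ have only nodes, and have projective small resolutions $Y$ and $Y'$;
\item the pencils joining $Z$ to $\oZ$ and to $\oZ'$ give conifold transitions $Z\nearrow Y$ and $Z\nearrow Y'$.
\end{enumerate}
\end{thm}

We first describe the singularities of diagonal conic bundles and then construct the two degenerations.

\subsection{Diagonal conic bundles}\label{subsec:diag}

Let $S$ be a smooth projective surface with divisors $L$ and $P$. Let $a\in H^0(S,2L)$ have smooth, possibly empty, zero divisor $B$. Let $W$ be the bundle of lines in $\cO\oplus\cO(-L)\oplus\cO(-P)$, with coordinates $u,v,w$. For a nonzero $s\in H^0(S,2P)$, put
\[
X_s=\{u^2-av^2-sw^2=0\}\subset W .
\]

\begin{lemma}\label{lem:sing}
Suppose that $\Gamma=\{s=0\}$ is a nodal curve, is smooth along $B$, and meets $B$ with multiplicity at most $2$ at each point. Then $X_s$ has one node over each node of $\Gamma$, two nodes over each point where $\Gamma$ is tangent to $B$, and no other singular point.
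\end{lemma}

\begin{proof}
A singular point satisfies $u=av=sw=0$ and $v^2da+w^2ds=0$. If $w=0$, then $a=da=0$, which is impossible. So we may take $w=1$, and then $s=0$.

If $v=0$, then $ds=0$, so the point lies over a node of $\Gamma$, where $a\neq0$. Write $s=s_1s_2$ with analytic coordinates $s_1,s_2$, and choose $z=\sqrt a$. The equation becomes
\begin{equation}\label{eq:node1}
(u-zv)(u+zv)=s_1s_2 ,
\end{equation}
which is a node.

If $v\neq0$, then $a=0$ and $ds=-v^2da$, so the point lies over a tangency. There are analytic coordinates $(a,r)$ in which $s$ is a unit times $r^2-a$. Absorb a square root of the unit into $w$ before setting $w=1$. The equation becomes
\begin{equation}\label{eq:node2}
u^2-r^2=a(v^2-1),
\end{equation}
with nodes at $u=r=a=0$, $v=\pm1$.
\end{proof}

Let $\pi\colon S'\to S$ be the smooth double cover $z^2=a$. Denote its ramification curve by $R$ and its involution by $c\mapsto\bar c$.

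\begin{prop}\label{prop:key}
Let $D\subset S$ be a smooth, possibly empty, curve transverse to $B$. Let $\cN$ be a line bundle on $S'$ whose sections generate the $1$-jets at any two distinct points, and let $C\in|\cN|$ be general. If $s\in H^0(S,2P)$ has divisor $D+\pi_*C$, then $X_s$ has only nodes and has a projective small resolution.
\end{prop}

\begin{proof}
Each of the following events imposes more conditions on $C$ than there are parameters for the point $c\in C$:
\begin{enumerate}[(i)]
\item $C$ is singular at $c$, or $c\notin R$ and $C$ is tangent to $\overline C$ at $c$ (three conditions, two parameters);
\item $c\in R$, and $C$ is tangent at $c$ to $R$ or to $\ker d\pi$ (two conditions, one parameter);
\item $c\in\pi^{-1}D\setminus R$, and either $C$ is tangent to $\pi^{-1}D$ at $c$ or $\bar c\in C$ (two conditions, one parameter);
\item $c\in\pi^{-1}D\cap R$ (one condition, no parameter).
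\end{enumerate}
So none occurs for general $C$. By (i), $C$ maps birationally to $\pi(C)$, and outside $B$ the singular points of $\pi(C)$ are nodes, coming from pairs $c,\bar c\in C$. By (ii), at a point of $C\cap R$ the map $\pi|_C$ is an immersion and $a=z^2$ vanishes to order $2$ on $C$. So $\pi(C)$ is smooth there and simply tangent to $B$. By (iii) and (iv), $D$ meets $\pi(C)$ transversally at smooth points outside $B$. Lemma \ref{lem:sing} therefore applies, and $X_s$ has only nodes.

Let $F\subset X_s$ be the image of the ruled surface
\[
\{(c,[u:v:w])\in C\times_SW\mid u=z(c)\,v\}.
\]
By Lemma \ref{lem:small}, it suffices to show that $F$ is Cartier at none of the nodes. There are three kinds of node.

Over a point of $D\cap\pi(C)$, use \eqref{eq:node1} with $\pi(C)=\{s_1=0\}$, and choose the root $z$ that corresponds to the sheet containing $C$. Then $F$ is the plane $\{u-zv=s_1=0\}$.

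Over a node of $\pi(C)$, the two branches of $C$ lie on different sheets. So
\[
F=\{u-zv=s_1=0\}\cup\{u+zv=s_2=0\}.
\]
These planes belong to the same ruling, and $F$ has local class $\pm2$.

Over a tangency, use \eqref{eq:node2}. The preimage of $\pi(C)$ is $\{z=\pm r\}$, and $C$ is one of the two branches, say $z=r$. Then $F=\{a=r^2,\ u=rv\}$ is a smooth surface through both nodes.
\end{proof}

\subsection{The two degenerations}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write the generic fiber as $u^2-\alpha v^2=\beta w^2$ with $\alpha,\beta\in\bC(S)^*$. We may assume that $\alpha$ is not a square. Indeed, if it is, the conic has a rational point, and we may replace $(\alpha,\beta)$ by $(\alpha',1)$ for any nonsquare $\alpha'$.

Choose $S$ smooth and projective so that the supports of $\divi\alpha$ and $\divi\beta$ together form a simple normal crossing divisor. The \emph{type} of a curve is the pair of orders of $\alpha$ and $\beta$ along it, modulo $2$. Blowing up the intersection point of two curves produces a curve whose type is the sum of theirs. Blow up every point where two curves of the same nonzero type meet, and every point where a curve of type $(1,0)$ meets one of type $(1,1)$.

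Let $B_0$, $B_1$, $D$ now be the unions of the curves of types $(1,0)$, $(1,1)$, $(0,1)$. Then $B=B_0+B_1$ is smooth, $D$ is smooth and transverse to $B$, and
\[
\divi\alpha=B-2L,\qquad \divi\beta=D+B_1-2G
\]
for some divisors $L$ and $G$. Regard $\alpha$ as a section $a$ of $\cO(2L)$, and form $\pi\colon S'\to S$ as in \S\ref{subsec:diag}. Let $R_1\subset R$ be the part lying over $B_1$, so that $\pi_*R_1=B_1$.

Let $M$ be a large multiple of an ample divisor on $S$, and put $P=M+G$. Then $2P$ is very ample, and both $\pi^*M+R_1$ and $\pi^*P$ satisfy the jet condition of Proposition \ref{prop:key}. Choose general curves $C\in|\pi^*M+R_1|$ and $C'\in|\pi^*P|$. There are $\zeta,\zeta'\in\bC(S')$ with
\[
\divi\zeta=C-\pi^*M-R_1,\qquad\divi\zeta'=C'-\pi^*P .
\]
Taking norms gives
\[
\divi(\beta\Nm\zeta)=D+\pi_*C-2P,\qquad\divi(\Nm\zeta')=\pi_*C'-2P .
\]
Thus $\sigma=\beta\Nm\zeta$ and $\sigma'=\Nm\zeta'$ are sections of the same line bundle $\cO(2P)$, with divisors $D+\pi_*C$ and $\pi_*C'$. Put $\oZ=X_\sigma$ and $\oZ'=X_{\sigma'}$. Proposition \ref{prop:key} gives (b).

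The form $u^2-\alpha v^2$ is the norm of $u+v\sqrt\alpha$. Multiplication by $\zeta$ therefore identifies the generic fiber of $X$ with that of $\oZ$, while $\zeta'$ gives a rational point on the generic fiber of $\oZ'$. Let $s\in H^0(S,2P)$ be general and $Z=X_s$. The curve $\{s=0\}$ is smooth and transverse to $B$, so $Z$ is smooth by Lemma \ref{lem:sing}. This proves (a).

Consider the pencil $X_{\sigma+t(s-\sigma)}$. At a node of $\oZ$ we have $w\neq0$ and $\sigma=0$, and $s\neq0$ because $s$ is general. So the derivative of the equation with respect to $t$ is nonzero, and the total space is smooth there. Restrict the pencil to a bounded simply connected domain that contains $t=0$ and $t=1$ and has no other singular member. This gives $Z\nearrow Y$, and the same argument applies to $\sigma'$.
\end{proof}

\subsection{The base as an invariant}

Theorem \ref{thm:main} removes the discriminant and the Brauer class of a conic bundle. We now show that a non-uniruled base cannot be removed.

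\begin{thm}\label{thm:base}
Let $X_1$ and $X_2$ be conic bundles over smooth projective surfaces $S_1$ and $S_2$ that are not uniruled.
\begin{enumerate}[(a)]
\item If $S_1$ and $S_2$ are connected by birational maps and smooth projective deformations, then $X_1\sim X_2$.
\item If $X_1\approx X_2$, then the minimal models of $S_1$ and $S_2$ are deformation equivalent as compact complex surfaces.
\end{enumerate}
\end{thm}

\begin{proof}
Part (a) follows from $X_i\sim S_i\times\bP^1$.

For (b), note that $S_i$ is the base of the maximal rationally connected fibration of $X_i$, so it depends only on the birational class of $X_i$. Let $\cX\to T$ be a flat projective family of terminal threefolds over a smooth connected curve, and suppose that a fiber $X_0$ is a conic bundle over a non-uniruled surface. We show that all fibers are conic bundles over the members of a flat family of Du Val surfaces. By simultaneous resolution \cite[Thm.~4.28]{KM}, the minimal resolutions of these surfaces are deformation equivalent. Hence none of them is uniruled, and their minimal models are deformation equivalent \cite{Iit}. This will prove (b).

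\emph{Step 1.} The fourfold $\cX$ is terminal by (T2). Take a $\bQ$-factorialization and run the minimal model program over $T$. It terminates by \cite[Thm.~5-1-15]{KMM}.

At each stage the fibers remain terminal and birational to the original ones. Indeed, a fiber is irreducible and numerically trivial, so it is not contracted. The pair $(\cX,X_t)$ is plt and stays plt, so the fibers stay normal \cite[5.50, 5.51]{KM}. The $\bQ$-factorialization is crepant on each fiber, hence small. For a later step $\cX\dashrightarrow\cX'$, write $p^*K_{\cX}=q^*K_{\cX'}+E$ on a common resolution. The divisor $E$ is effective, its support contains the preimage of the exceptional locus, and it does not contain the strict transform of $X_t$. Restricting to that strict transform shows that discrepancies over the fiber do not decrease, and that contracted divisors acquire positive discrepancy.

Since $X_0$ is uniruled, the program ends with a Mori fiber space $f\colon\cX\to\cS$ over $T$. We have $Rf_*\cO_{\cX}=\cO_{\cS}$, and the same holds on each fiber. So each $S_t$ is normal with rational singularities \cite{Kov}. The general fibers of $X_0\to S_0$ are Fano, hence rationally connected. Our assumption on $X_0$ forces $S_0$ to be a surface. So every $S_t$ is a surface, and $X_t$ is a conic bundle over it. It remains to show that $K_{\cS}$ is Cartier, because rational Gorenstein surface singularities are Du Val.

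\emph{Step 2.} Since $f$ is extremal, no divisor of $\cX$ maps to a curve. So for general $t$ all fibers of $X_t\to S_t$ have dimension one. The base of such a contraction of a terminal threefold, with $-K$ relatively ample, is Du Val \cite[Thm.~1.2.7]{MP}. Hence the $\bQ$-Cartier divisor $K_{\cS}$ is Cartier outside a finite set $\Sigma$. The set $f^{-1}\Sigma$ has codimension at least two, so $H=f^*K_{\cS}$ is an integral Weil divisor.

Let $x\in f^{-1}\Sigma$, and let $t$ be a coordinate on $T$ vanishing at $x$. Near $x$, the fourfold $\cX$ is smooth along $\{t=0\}\setminus\{x\}$. So $H$ is Cartier on a punctured neighborhood $U$ of $x$, and its index one cover is \'etale over $U$. Thus $H$ is Cartier at $x$ provided that $U$ is simply connected.

By the classification of terminal singularities \cite[\S6]{YPG}, the germ of the fiber at $x$ is $\{\phi=0\}/\mu_r\subset\bC^4/\mu_r$. Here either $\phi$ and one coordinate are invariant, or $\phi$ is semi-invariant with nontrivial character. The index one cover of $K_{\cX}$ is an equivariant deformation $\{\Phi=0\}\subset\bC^4\times\bC_t$ of $\{\phi=0\}$. The group $\mu_r$ fixes a curve through the origin of $\{\Phi=0\}$: in the first case it fixes a plane in $\bC^5$, and in the second $\Phi$ vanishes on the $t$-axis. The link of a hypersurface in $\bC^5$ is simply connected \cite[Thm.~5.2]{Mil}, and so is its quotient by a finite group with a fixed point \cite{Arm}. Therefore $U$ is simply connected, and $H$ is Cartier.

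By the contraction theorem \cite[Thm.~3.25]{KM}, $H$ is linearly equivalent to the pullback of a Cartier divisor on $\cS$. That divisor is equivalent to $K_{\cS}$ outside $\Sigma$, hence everywhere.
\end{proof}

\section{Applications}\label{sec:app}

By Theorem \ref{thm:main}, every conic bundle over a rational surface satisfies $X\sim\bP^3$. This includes the threefold of Artin and Mumford \cite{AM}. We now reduce del Pezzo fibrations and Fano threefolds to this case.

\subsection{Del Pezzo fibrations}

In each degree we deform a terminal model until the generic fiber contains a line. We use the notation of \S\ref{subsec:models}.

\begin{prop}\label{prop:dp3}
If $X$ is a del Pezzo fibration of degree at least $3$, then $X\approx\bP^3$. If $X$ is a smooth member of a system $\Lambda$ of cubics in which all $\delta(x^I)\geqslant0$, then $X\sim\bP^3$.
\end{prop}

\begin{proof}
Rational points are Zariski dense on a del Pezzo surface over $\bC(t)$ \cite[IV.6]{Kol}. After blowing up general points of the generic fiber, we may assume that the degree is $3$. By Theorem \ref{thm:corti}, we may assume that $X$ is a terminal member of a system $\Lambda$ with $a_0\leqslant a_1\leqslant a_2\leqslant a_3$.

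A smooth cubic surface containing a line is fibered in conics over $\bP^1$. If $\delta(x_1^3)<0$, then $X$ contains $\Pi=\{x_2=x_3=0\}$, so it is a conic bundle over a rational surface and we are done.

Suppose that $\delta(x_1^3)\geqslant0$. The generic fiber is not singular at $(1:0:0:0)$, so some monomial $x_0^2x_i$ occurs in its equation. Hence $\delta(x_0^2x_3)\geqslant0$. Let
\[
X'=\{x_2A+x_3B=0\}\in\Lambda,
\]
where $A$ and $B$ are general quadratic forms with coefficients of the required degrees. Since $\delta(x_2^3),\delta(x_3^3)\geqslant0$, Bertini's theorem shows that $X'$ is smooth outside $\Pi$. We have $A|_\Pi\neq0$ because $\delta(x_1^2x_2)\geqslant0$. The form $B$ moves in a base point free system because $\delta(x_i^2x_3)\geqslant0$ for all $i$. By Lemma \ref{lem:surface}, $X'$ is terminal. Thus $X\approx X'\sim\bP^3$.

If all $\delta(x^I)\geqslant0$, then $A$ also moves in a base point free system. So $X'$ has only nodes, and it has a projective small resolution by Lemmas \ref{lem:surface} and \ref{lem:small}. Since $\Lambda$ is base point free, a general pencil through $X'$ gives a conifold transition. Its smooth members are smooth deformations of $X$.
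\end{proof}

In degree $2$ the sequence \eqref{eq:ext} need not split. We make it split by passing to a less economical terminal model.

\begin{lemma}\label{lem:positive}
A del Pezzo fibration of degree $2$ is birational over $\bP^1$ to a terminal member of a system $\Lambda$ of quartics in which $\delta\geqslant0$ for every monomial.
\end{lemma}

\begin{proof}
Start with a model from Theorem \ref{thm:corti}, with $\cE=\cO(a_0)\oplus\cO(a_1)\oplus\cO(a_2)$ and $a_0\leqslant a_1\leqslant a_2$. The coefficient of $y^2$ is a nonzero section of $\cO(n)$, where $n=e+2a_3\geqslant0$. Put $m=e+4a_0$.

It suffices to arrange that $m\geqslant n$. Then $2a_0\geqslant a_3$, so $H^1(\Sym^2\cE\otimes\cO(-a_3))=0$ and \eqref{eq:ext} splits. Moreover, every monomial has $\delta\geqslant n$. We describe a modification at one fiber and then iterate it.

\emph{Step 1.} Let $t=0$ be a general point of $\bP^1$. Near it the equation is $y^2=f(x_0,x_1,x_2)$, where $f$ defines a family of smooth plane quartics. Each flex of the quartic $Q$ over $t=0$ extends to a formal family of flexes with constant order of contact $k\in\{3,4\}$.

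In the plane of $Q$, the subbundle $\cO(a_2)\subset\cE$ cuts out a line $\ell$, and $\cO(a_1)\oplus\cO(a_2)$ cuts out a point $p$. The curve $Q$ has $24$ flexes counted with weight $k-2$, hence at least $12$ distinct ones. At most $4$ lie on $\ell$. By the Hurwitz formula for the projection from $p$, at most $6$ have a tangent through $p$. Choose a flex with neither property.

The flag formed by this flex and its tangent is transverse to $(p,\ell)$. So there is a formal basis $x_0,x_1,x_2$ of $\cE$ with the following properties: $x_0$ spans $\cO(a_2)$; the pair $x_0,x_1$ spans $\cO(a_1)\oplus\cO(a_2)$; and the family of flexes is $(1:0:0)$, with tangent $x_2=0$. Give $x_0,x_1,x_2$ the weights $0,2,2k$. Then
\[
f=c_1x_0^3x_2+c_2x_0^{4-k}x_1^k+(\text{monomials of weight}>2k),
\]
where $c_1$ and $c_2$ are units. Replace the basis by an algebraic one that is adapted to the same subbundles and agrees with it modulo $t^{2k+1}$. Substitute
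\[
x_1=t^2x_1',\qquad x_2=t^{2k}x_2',\qquad y=t^ky',
\]
and divide the equation by $t^{2k}$. This changes the model only over $t=0$, where the new fiber is
\[
y'^2=c_1(0)\,x_0^3x_2'+c_2(0)\,x_0^{4-k}x_1'^{\,k}.
\]
Its only singular point is of type $E_7$ if $k=3$, and of type $E_6$ if $k=4$. By (T1), the new model is terminal.

\emph{Step 2.} The number $n$ is unchanged, and $e'=e-2k$. The new bundle $\cE'$ is spanned at $t=0$ by $x_0$, $t^{-2}x_1$ and $t^{-2k}x_2$. It therefore has a filtration with quotients
\[
\cO(a_2),\qquad\cO(a_1+2),\qquad\cO(a_0+2k).
\]
The degrees $a_0'\leqslant a_1'\leqslant a_2'$ of its summands lie between the least and the greatest of these three degrees. Consequently
\[
a_2'-a_0'\leqslant\max(8,\,a_2-a_0),\qquad 3e'+4\deg\cE'=3e+4\deg\cE+8+2k .
\]
Repeat the modification at further general points. The difference $a_2-a_0$ stays bounded, while $3e+4\deg\cE$ tends to infinity. Since
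\[
m\geqslant\tfrac13(3e+4\deg\cE)-4(a_2-a_0),
\]
we eventually have $m\geqslant n$.
\end{proof}

\begin{prop}\label{prop:dp2}
If $X$ is a del Pezzo fibration of degree $2$, then $X\approx\bP^3$.
\end{prop}

\begin{proof}
Take $\Lambda$ as in Lemma \ref{lem:positive}, and let
\[
X'=\{y(\lambda y+q)+x_2c=0\}\in\Lambda .
\]
Here $\lambda$ is a general section of $\cO(n)$, and $q$, $c$ are general forms of degrees $2$, $3$ in $x_0,x_1,x_2$. The threefold $X'$ meets the singular curve of $\bF$ over the simple zeros of $\lambda$, where it has terminal points of type $\frac12(1,1,1)$. Outside these points and $\Pi=\{y=x_2=0\}$, it is smooth by Bertini's theorem. The restrictions of $q$ and $c$ to $\Pi$ move in base point free systems, so $X'$ is terminal by Lemma \ref{lem:surface}. Thus $X\approx X'$.

The generic fiber of $\Pi$ is a $(-1)$-curve on the generic fiber of $X'$. Contracting it gives a smooth cubic surface over $\bC(t)$, and Proposition \ref{prop:dp3} applies.
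\end{proof}

\begin{prop}\label{prop:dp1}
If $X\to\bP^1$ is a Gorenstein Mori fiber space of degree $1$, then $X\approx\bP^3$.
\end{prop}

\begin{proof}
We prove this for every terminal threefold of the form \eqref{eq:weier}. Let $u$ and $v$ span the summands of $\cE=\cO(a)\oplus\cO(b)$, where $a\leqslant b$. Then $X$ lies in the system $\Lambda$ of sextics in which $\delta(u^iv^jx^ly^m)=ia+jb$.

Suppose first that $a\geqslant0$. Let
\[
X'=\{y(\lambda y+h)+x(\mu x^2+f')=0\}\in\Lambda ,
\]
with general constants $\lambda,\mu$ and general $h\in H^0(\Sym^3\cE)$, $f'\in H^0(\Sym^4\cE)$. This threefold avoids the singular locus of $\bF$, and it is smooth outside $\Pi=\{x=y=0\}$ by Bertini's theorem. Both $h$ and $f'$ move in base point free systems on $\Pi$, so $X'$ is terminal by Lemma \ref{lem:surface}. The generic fiber of $\Pi$ is a $(-1)$-curve. Hence $X\approx X'\approx\bP^3$ by Proposition \ref{prop:dp2}.

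Now suppose that $a<0$. The monomials $u^6$ and $u^4x$ cannot occur. The generic fiber is smooth at the point $v=x=y=0$, so $u^5v$ occurs, and $5a+b\geqslant0$. Let
\[
X'=\Bigl\{y^2=x^3+\sum_{i=1}^5c_iu^iv^{6-i}\Bigr\}\in\Lambda
\]
with general $c_i$. The sum is $uv$ times a general member of a base point free system, so it defines a nodal curve on the ruled surface $\Pi$. The singular points of $X'$ therefore have the form $y^2=x^3+s_1s_2$, and they are terminal by (T1). Thus $X\approx X'$.

Choose a binary form $p$ of degree $k=-a$ with simple zeros, over which the fibers of $X'$ are smooth. In particular, $c_1\neq0$ at these zeros. Replace $(u,x,y)$ by $(p^6u,p^2x,p^3y)$ and divide by $p^6$. This gives the birational model
\[
X''=\Bigl\{y^2=x^3+\sum_{i=1}^5c_i\,p^{6(i-1)}u^iv^{6-i}\Bigr\}.
\]
Its fibers over the zeros of $p$ are $y^2=x^3+c_1uv^5$, whose only singular point is of type $E_8$. So $X''$ is terminal by (T1). The coefficient of $u^iv^{6-i}$ has degree
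\[
ia+(6-i)b+6k(i-1)=i(a+5k)+(6-i)(b-k).
\]
Hence $X''$ has the form \eqref{eq:weier} for the bundle $\cO(-4a)\oplus\cO(a+b)$. Both degrees are positive, so the first case applies.
\end{proof}

\subsection{Fano threefolds}\label{subsec:fano}

Let $B_d$ denote a Fano threefold of Picard number $1$, index $2$ and anticanonical degree $8d$. Let $V_d$ denote one of Picard number $1$, index $1$ and anticanonical degree $d$.

\begin{prop}\label{prop:fano}
Every smooth Fano threefold satisfies $X\sim\bP^3$. Every terminal Gorenstein Fano threefold satisfies $X\approx\bP^3$.
\end{prop}

\begin{proof}
The second statement follows from the first, since a terminal Gorenstein Fano threefold deforms to a smooth one \cite{Nam}.

A smooth Fano threefold is obtained by blowing up curves from one that either is a conic bundle over a rational surface or has Picard number $1$ \cite{MM}. There are $17$ deformation families of Picard number $1$. The members of eleven of them are rational or birational to conic bundles over rational surfaces \cite{IP}. The other six are listed in Table \ref{tab:fano}.

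\begin{table}[ht]
\centering
\begin{tabular}{cccl}
\toprule
$X$ & ambient fourfold & degrees of $\xi,\eta,A,B$ & birational type of $Y$\\
\midrule
$B_2$ & $\bP(1,1,1,1,2)$ & $2,2,2,2$ & quadric fibration\\
$V_{10}$ & quintic del Pezzo & $1,1,1,1$ & quintic del Pezzo fibration\\
$V_2$ & $\bP(1,1,1,1,3)$ & $3,3,3,3$ & cubic fibration\\
$V_4$ & $\bP^4$ & $1,1,3,3$ & cubic fibration\\
$V_6$ & cubic & $1,1,1,1$ & cubic fibration\\
$B_1$ & $\bP(1,1,1,2,3)$ & $2,3,4,3$ & $B_2$\\
\bottomrule
\end{tabular}
\medskip
\caption{Conifold transitions of the remaining Fano threefolds}\label{tab:fano}
\end{table}

In each case, degenerate $X$ to $\{\xi A=\eta B\}$ with general forms of the listed degrees. This threefold has only nodes, and they lie on the smooth surface $\xi=\eta=0$. Lemma \ref{lem:small} gives a conifold transition $X\nearrow Y$.

In the first five rows, the function $\xi/\eta$ defines the indicated fibration. The first two are rational, since del Pezzo surfaces of degree at least $5$ over $\bC(t)$ are rational \cite[IV.6]{Kol}. In the next three, $Y$ is a smooth member of a system $\Lambda$ of cubics, with $(a_0,a_1,a_2,a_3;e)$ equal to $(0,0,0,0;2)$, $(0,0,0,1;1)$ and $(0,0,1,1;0)$ respectively. Proposition \ref{prop:dp3} gives $Y\sim\bP^3$.

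In the last row we may take the equation $x(x^2+f)=y(y+h)$, where $f$ and $h$ are general forms in the three variables of weight one. Putting $w=y/x$ gives $x^2-w^2x+f-wh=0$, which is a smooth $B_2$.
\end{proof}

\begin{thm}\label{thm:rc}
Let $X$ be a rationally connected threefold. Then $X\approx\bP^3$, unless every Mori fiber space birational to $X$ is a non-Gorenstein Fano threefold or a non-Gorenstein del Pezzo fibration of degree $1$.
\end{thm}

\begin{proof}
The base of a rationally connected Mori fiber space is a rational surface, $\bP^1$ or a point. These cases are covered respectively by Theorem \ref{thm:main}, by Propositions \ref{prop:dp3}, \ref{prop:dp2} and \ref{prop:dp1}, and by Proposition \ref{prop:fano}.
\end{proof}

\subsection{Stable pair invariants}

For a product $\tau$ of descendent insertions, let $\PT(Y\mid\tau)$ be the generating series of stable pair invariants of $Y$, summed over all curve classes. For a conifold transition $Z\nearrow Y$, let $\PT_{\rm exc}(Y)$ be the product of the local series of the exceptional curves.

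\begin{cor}\label{cor:pt}
In the situation of Theorem \ref{thm:main}, let $\psi\colon Y\to W$ and $\psi'\colon Y'\to W$ be the natural maps. Let $\tau$ be a product of descendents of even classes of positive degree on $W$. Then
\[
\psi_*\frac{\PT(Y\mid\tau)}{\PT_{\rm exc}(Y)}=\psi'_*\frac{\PT(Y'\mid\tau)}{\PT_{\rm exc}(Y')},
\]
where $\psi_*$ and $\psi'_*$ act on curve classes.
\end{cor}

\begin{proof}
For insertions of this kind pulled back from the total space of a conifold degeneration, $\PT(Z\mid\tau)$ is the pushforward of $\PT(Y\mid\tau)/\PT_{\rm exc}(Y)$ along $H_2(Y)\to H_2(Z)$ \cite[Prop.~3.5]{LW}. So both sides equal the pushforward of $\PT(Z\mid\tau)$ to $H_2(W)$.
\end{proof}

\subsection{Concluding remark}

The modifications in Lemma \ref{lem:positive} and Proposition \ref{prop:dp1} are centered at anticanonical curves with a cusp or a tacnode. A general del Pezzo surface of degree $1$ has no such curve. In the Gorenstein case we created one by moving in a linear system, and we do not know how to do this for a general non-Gorenstein model. For non-Gorenstein Fano threefolds we have no substitute for the classification used in Proposition \ref{prop:fano}.

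\begin{qst}
Is there a non-Gorenstein Fano threefold, or a non-Gorenstein del Pezzo fibration of degree $1$, with $X\not\approx\bP^3$? Do $\sim$ and $\approx$ agree on rationally connected threefolds?
\end{qst}

\end{document}
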